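\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim*}{Claim}
\newtheorem*{thmmain}{Theorem~\ref{thm:main}}
\newtheorem*{thmaxis}{Theorem~\ref{thm:axis}}
\newtheorem*{propkey}{Proposition~\ref{prop:key}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bdry}{\partial}
\newcommand{\mindeg}{\operatorname{mindeg}}
\newcommand{\maxdeg}{\operatorname{maxdeg}}
\newcommand{\cn}{\operatorname{cn}}
\renewcommand{\hat}[1]{\widehat{#1}}

\begin{document}
\baselineskip 14pt

\title{Seifert vs slice genera of twisted knots and braid axes via coherent Seifert surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K_n$ be the result of giving a knot $K \subset S^3$ $n$ full twists along an unknot $c$. Baker and Motegi proved that if $g(K_n)-g_4(K_n)$ is bounded for infinitely many $n$, or if $g(K_n)/g_4(K_n)\to 1$, then the winding number of $K$ about $c$ vanishes or agrees with the wrapping number. We give a short elementary proof. A count of the arcs in which two Seifert surfaces meet replaces sutured manifold theory, and the only theorem quoted is that the Thurston norm is a seminorm. We also shorten the proof of their characterization of braid axes by tight fibered knots, using the Morton--Franks--Williams inequality and Thurston's fibered faces.
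\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a knot $K\subset S^3$, write $g(K)$ for its Seifert genus and $g_4(K)$ for its smooth slice genus. Fix an unknot $c$ in the complement of $K$. The {\em winding number} of the pair is $\omega=|lk(K,c)|$. The {\em wrapping number} $\eta\geq\omega$ is the least number of points in which $K$ meets a disk spanning $c$. If $\omega=\eta$, then $c$ is said to link $K$ {\em coherently}.

The image of $K$ after $(-1/n)$--surgery on $c$ is denoted $K_n$, and the core of the surgery solid torus is denoted $c_n$. The knots $K_n$, $n\in\Z$, form the {\em twist family} of $K$ along $c$.

\subsection{Seifert genera versus slice genera under twisting}

Our purpose is to give a simple proof of the main theorem of Baker and Motegi's paper \cite{BM}. A positive number divided by $0$ is read as $\infty$.

\begin{theorem}[{\cite[Theorem~1.2]{BM}}]
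\label{thm:main}
Suppose that the twist family of $K$ along $c$ satisfies one of these conditions.
\begin{enumerate}
\item For some constant $C$, infinitely many integers $n$ have $g(K_n)-g_4(K_n)\leq C$.
\item The ratio $g(K_n)/g_4(K_n)$ tends to $1$ as $n\to\infty$ or as $n\to-\infty$.
\end{enumerate}
Then $\omega=0$ or $\omega=\eta$.
\end{theorem}

As in \cite{BM}, the theorem comes from comparing the growth rates of the two genera. The upper bound for $g_4(K_n)$ is easy, and the difficulty lies in bounding $g(K_n)$ from below. For that, Baker and Motegi quote a theorem of Baker and Taylor \cite[Theorem~5.3]{BT}. It rests on a theorem of Taylor \cite{Taylor}, and through it on the sutured manifold hierarchies of Gabai and Scharlemann. Later work on twist families \cite{Az, BM_crossing} also takes the growth of the genus from \cite{BT}. We derive it from the next statement, which we prove directly.

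\begin{proposition}
\label{prop:key}
If $\omega\geq1$ and $|n|$ is sufficiently large, then some minimal genus Seifert surface for $K_n$ meets $c_n$ in exactly $\omega$ points.
\end{proposition}

The statement is essentially contained in \cite{BT}; the contribution here is its proof. We intersect a minimal genus Seifert surface for $K_n$ with one fixed Seifert surface for $K$. The fixed surface need not have minimal genus, or even be incompressible. We ask instead that $c$ always cross it in the same direction. With this choice, every long family of parallel arcs of intersection contains a Scharlemann cycle, and the pigeonhole principle supplies such a family. No hierarchy is needed, and cable spaces, which are exceptional in \cite{BT}, need no separate treatment.

The tools are classical. For the parity rule, Scharlemann cycles and families of parallel edges, see \cite{CGLS, Gordon, GW}. Tubing and compressing along a Scharlemann cycle also occurs in \cite{BT}, where the cycle is produced by sutured manifold theory. A fixed auxiliary surface is played against a twisted family in \cite{BGL} to bound bridge numbers.

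\subsection{Tight fibered knots and braid axes}

A knot is {\em strongly quasipositive} if it is a closed braid bounding a Seifert surface made of one disk for each strand, joined by positively half-twisted bands in Rudolph's sense \cite{Rudolph}. A fibered knot is {\em tight} if it supports the tight contact structure on $S^3$. This happens exactly when it is strongly quasipositive \cite[Proposition~2.1]{Hedden}. Let $\overline{J}$ denote the mirror image of a knot $J$.

Proposition~\ref{prop:key} also gives a shorter route to the principal application of Theorem~\ref{thm:main}. Condition (2) below is that of \cite[Theorem~1.8]{BM}, and condition (3) is the one in the abstract of \cite{BM}.

\begin{theorem}[\cite{BM}]
\label{thm:axis}
Assume $\eta\geq2$, that is, $c$ is not split from $K$ and is not a meridian of $K$. The following are equivalent.
\begin{enumerate}
\item $K$ is a closed braid with axis $c$.
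\item $K_n$ and $\overline{K_{-n}}$ are tight fibered for all sufficiently large $n$.
\item $K_p$ is tight fibered for infinitely many $p\in\Z$, and $\overline{K_q}$ is tight fibered for infinitely many $q\in\Z$.
\end{enumerate}
\end{theorem}

The proof in \cite{BM} builds an auxiliary knot by Murasugi sums and identifies it as a torus knot through the rigidity of tight fibered knots under ribbon concordance. It then applies results on exceptional surgeries to a twist family of torus knots. We instead show by a degree estimate for the HOMFLY polynomial that the Thurston norm of the exterior of $K\cup c$ is linear near the class of a disk spanning $c$. This places that class over a fibered face.

\subsection{Organization and notation}

Section~\ref{sec:genera} proves Proposition~\ref{prop:key} and Theorem~\ref{thm:main}. Section~\ref{sec:axis} proves Theorem~\ref{thm:axis}. Results of \cite{BM} are numbered as in the arXiv version of 2017.

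Throughout, $E$ is the exterior of $K\cup c$, and so of every $K_n\cup c_n$. Its boundary tori are $T_K$ and $T_c$, with preferred meridian-longitude pairs $(\mu_K,\lambda_K)$ and $(\mu_c,\lambda_c)$. We orient the link so that $lk(K,c)=\omega$. Surfaces are oriented and intersections are transverse. If $\hat S$ is a Seifert surface for a component of $K_n\cup c_n$, then $S$ denotes $\hat S\cap E$.

The Thurston norm $x$ of a class in $H_2(E,\bdry E)$ is the minimum of $\sum_i\max\{0,-\chi(S_i)\}$ over embedded representatives with components $S_i$. It extends to a seminorm on $H_2(E,\bdry E;\mathbb R)$ \cite[Theorem~1]{Thurston}.

\section{Growth of Seifert genus and slice genus in twist families}
\label{sec:genera}

This section is devoted to the following.

\begin{thmmain}
If $g(K_n)-g_4(K_n)$ is bounded on an infinite set of integers $n$, or if $g(K_n)/g_4(K_n)\to1$ as $n\to\infty$ or as $n\to-\infty$, then $\omega=0$ or $\omega=\eta$.
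\end{thmmain}

Assume $\omega\geq1$ for the whole section. In $H_1(E)=\Z\mu_K\oplus\Z\mu_c$ we have $\lambda_K=\omega\mu_c$ and $\lambda_c=\omega\mu_K$. Thus $H_1(T_K)$ and $H_1(T_c)$ each inject into $H_1(E)$.

Let $d,f_n\in H_2(E,\bdry E)=H^1(E)$ be the classes of punctured Seifert surfaces for $c$ and for $K_n$. They are determined by $d(\mu_K)=0$, $d(\mu_c)=1$ and by $f_n(\mu_K)=1$, $f_n(\mu_c-n\lambda_c)=0$. Hence
\[ f_n=f_0+n\omega d, \tag{$\star$} \]
and the preferred longitude of $K_n$ is $\lambda_K-n\omega^2\mu_K$.

\subsection{Coherent Seifert surfaces}

Call a Seifert surface for one component of $K_n\cup c_n$ {\em coherent} if it meets the other component in exactly $\omega$ points. These points then have the same sign. Let $\gamma$ be the least genus of a coherent Seifert surface for $c$, and $\gamma_n$ the least genus of one for $K_n$. By definition, $\gamma=0$ if and only if $\omega=\eta$. The first lemma is standard; compare \cite[\S2]{BM}.

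\begin{lemma}
\label{lem:norm}
Coherent Seifert surfaces exist. Moreover $x(d)=2\gamma+\omega-1$ and $x(f_n)=2\gamma_n+\omega-1$.
\end{lemma}

\begin{proof}
A coherent Seifert surface $\hat S$ of genus $h$ has $-\chi(S)=2h+\omega-1\geq0$, which bounds the norm from above.

Conversely, take a norm minimizing surface in the given class and cap off its inessential boundary curves. Discard any spheres. No component is a disk, since essential curves in $\bdry E$ are nonzero in $H_1(E)$. So we can join adjacent, oppositely oriented boundary curves by annuli without changing the norm. At the end the boundary consists of one longitude and $\omega$ equally oriented meridians. The boundary of each component is null-homologous in $E$, so the component containing the longitude contains all the meridians. It caps off to a coherent Seifert surface whose genus $h$ has $2h+\omega-1$ at most the norm.
\end{proof}

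In this language, the statement from the introduction reads as follows.

\begin{propkey}
If $|n|$ is sufficiently large, then $g(K_n)=\gamma_n$.
\end{propkey}

\begin{proof}
Fix a coherent Seifert surface $\hat Q$ for $K=K_0$. Any set of disjoint essential arcs in $Q$ falls into at most $M=\max\{1,-3\chi(Q)\}$ parallelism classes. Let $|n|\geq4M$.

Among the minimal genus Seifert surfaces for $K_n$, choose $\hat F$ to minimize $m=|\hat F\cap c_n|$. Suppose for a contradiction that $m>\omega$.

Arrange that $\bdry F$ and $\bdry Q$ meet minimally. We may also assume that no circle of $F\cap Q$ bounds a disk in $Q$. Indeed, $\hat F$ is incompressible, so the boundary of an innermost such disk bounds a disk in $\hat F$ as well. Exchanging the two disks removes the circle without raising the genus or $m$.

Label the components of $\bdry F\cap T_c$ by $\Z/m$ in their cyclic order, and let $A_i\subset T_c$ be the annulus between components $i$ and $i+1$. The $\omega$ curves of $\bdry Q\cap T_c$ are parallel and equally oriented. We may therefore choose the labels so that $\bdry Q$ {\em always crosses $A_i$ from $i$ to $i+1$}.

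Call an arc of $F\cap Q$ an {\em edge} if both its ends lie on $T_c$. The two ends of any arc of $F\cap Q$ are intersection points of $\bdry F$ and $\bdry Q$ of opposite signs. Since the curves of $\bdry Q\cap T_c$ are equally oriented, we get the {\em parity rule}: an edge joins oppositely oriented components of $\bdry F\cap T_c$. In particular its two labels differ.

\begin{claim*}
No component of $Q$ cut along $F\cap Q$ is a disk $R$ whose boundary alternates between edges and spanning arcs of a single annulus $A_i$.
\end{claim*}

Such a disk is the face of a Scharlemann cycle. Its edges join $i$ to $i+1$, so these two curves are oppositely oriented. Delete from $\hat F$ the two meridian disks that they bound, and insert $A_i$. This gives a Seifert surface for $K_n$ of genus $g(K_n)+1$ which meets $c_n$ in $m-2$ points. The curve $\bdry R$ lies on this surface. It crosses the core of $A_i$ always in the same direction, so it is nonseparating. Compressing along $R$ gives a Seifert surface of genus $g(K_n)$ which meets $c_n$ in $m-2$ points. This contradicts the choice of $\hat F$ and proves the claim.

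\smallskip

It follows that every edge is essential in $Q$, since an outermost inessential edge would cut off a disk as in the claim.

Now we count edges. The slopes of $F$ and $Q$ have distance $|n|$ on $T_c$ and distance $|n|\omega^2$ on $T_K$. So the arcs of $F\cap Q$ have $|n|m\omega$ endpoints on $T_c$ and $|n|\omega^2$ endpoints on $T_K$. One of the positive integers $\omega$ and $m-\omega$ is at least $m/2$, so the number of edges is at least
\[ \frac{|n|\,\omega(m-\omega)}{2}\ \geq\ \frac{|n|\,m}{4}\ \geq\ Mm. \]
Hence $Q$ contains $m$ consecutive parallel edges $a_0,\dots,a_{m-1}$.

The oriented boundary of $Q$ passes these edges in one order at one end of the family, and in the reverse order at the other end. So there are $j,k\in\Z/m$ such that $a_t$ has labels $j+t$ and $k-t$. Let $r\in\{0,\dots,m-1\}$ be the residue of $k-j$, and put $t=\lfloor r/2\rfloor$ and $i=j+t$.

If $r$ is even, then both labels of $a_t$ equal $i$, against the parity rule. If $r$ is odd, then $t+1\leq r\leq m-1$, the labels of $a_t$ are $(i,i+1)$, and those of $a_{t+1}$ are $(i+1,i)$. The rectangle between these two edges contradicts the claim. Therefore $m=\omega$.
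\end{proof}

\subsection{Comparison of the growth rates}

We first recover the formula of Baker and Taylor \cite[Theorem~5.3]{BT}.

\begin{theorem}
\label{thm:genus}
There are constants $G_+$ and $G_-$ such that, whenever $\pm n$ is sufficiently large,
\[ 2g(K_n)=|n|\,\omega(\omega-1+2\gamma)+G_\pm. \]
\end{theorem}

\begin{proof}
By ($\star$) and the triangle inequality, the integers $x(f_n)-|n|\omega x(d)$ are at least $-x(f_0)$, and they do not increase as $n$ moves away from $0$. So they are eventually constant in each direction. By Lemma~\ref{lem:norm} and Proposition~\ref{prop:key}, we have $x(d)=\omega-1+2\gamma$, and $x(f_n)=2g(K_n)+\omega-1$ for large $|n|$.
\end{proof}

The upper bound on the slice genus is that of \cite[Proposition~2.2]{BM}. We obtain it by smoothing crossings.

\begin{proposition}
\label{prop:slice}
For every $n$, we have $2g_4(K_n)\leq |n|\,\omega(\omega-1)+2g_4(K)+\eta-\omega$.
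\end{proposition}

\begin{proof}
Take a disk spanning $c$ that meets $K$ in $\eta$ points. Join $(\eta-\omega)/2$ pairs of points of opposite sign by disjoint arcs in the disk. Oriented band moves along these arcs turn $K$ into a link $L$ that meets the disk in $\omega$ points. The bands miss $c$, so they also turn $K_n$ into the twisted link $L_n$.

A diagram of $L_n$ is obtained from one of $L$ by inserting $|n|\omega(\omega-1)$ crossings, and each can be smoothed by one oriented band move. Thus $|n|\omega(\omega-1)+\eta-\omega$ oriented band moves lead from $K_n$ to $L_n$ to $L$ to $K$. Their trace is a connected cobordism whose genus is half this number. Cap it off with a minimal genus surface for $K$ in the $4$--ball.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $0<\omega<\eta$, so that $\gamma\geq1$. By Theorem~\ref{thm:genus} and Proposition~\ref{prop:slice}, there is a constant $B>0$ such that
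\[ 2g(K_n)\geq|n|\,\omega(\omega+1)-B \qquad\text{and}\qquad 2g_4(K_n)\leq|n|\,\omega(\omega-1)+B \]
for all large $|n|$. Then $g(K_n)-g_4(K_n)\geq|n|\omega-B$, so condition (1) fails. Also
\[ \liminf_{|n|\to\infty}\frac{g(K_n)}{g_4(K_n)}\geq\frac{\omega+1}{\omega-1}>1, \]
where the middle term is $\infty$ if $\omega=1$. So condition (2) fails too.
\end{proof}

\section{Tight fibered knots and braid axes}
\label{sec:axis}

\subsection{Braid axes and fibered faces}

Let $P$ be the HOMFLY polynomial, normalized by $P(\text{unknot})=1$ and
\[ v^{-1}P(L_+)-vP(L_-)=(s-s^{-1})P(L_0). \]
Write $\mindeg$ and $\maxdeg$ for its extreme degrees in $v$. An integral class in $H_2(E,\bdry E)$ is {\em fibered} if it is the class of a fiber of a fibration $E\to S^1$. We use the following published results. The first two play the same role in \cite{BM}.

\begin{itemize}
\item[(A)] A strongly quasipositive knot $J$ has $g(J)=g_4(J)$ \cite{Rudolph}.
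\item[(B)] If $\omega=0$ and $c$ is not split from $K$, then $K_n$ is tight fibered for at most three integers $n$ \cite[Theorem~3.1]{BM_Lspace}.
\item[(C)] The closure $J$ of a braid with $b$ strands and exponent sum $w$ has $w-b+1\leq\mindeg P(J)$ \cite{FW, Morton}.
\item[(D)] A fiber minimizes the Thurston norm in its class. The fibered classes are the nonzero integral points in the cones over certain open faces of the unit ball of $x$ \cite[Theorems~3 and~5]{Thurston}.
\end{itemize}

A strongly quasipositive knot $J$ is a closed braid as in (C) that bounds a surface made of $b$ disks and $w$ bands. Hence $2g(J)\leq\mindeg P(J)$. Mirroring negates degrees in $v$, so if $\overline J$ is strongly quasipositive, then $2g(J)\leq-\maxdeg P(J)$.

\begin{thmaxis}
For $\eta\geq2$ the following are equivalent.
\begin{enumerate}
\item $K$ is a closed braid with axis $c$.
\item $K_n$ and $\overline{K_{-n}}$ are tight fibered for all sufficiently large $n$.
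\item $K_p$ is tight fibered for infinitely many $p\in\Z$, and $\overline{K_q}$ is tight fibered for infinitely many $q\in\Z$.
\end{enumerate}
\end{thmaxis}

\begin{proof}
If (1) holds, then $K_n$ and $\overline{K_{-n}}$ are closed positive braids for large $n$. Such knots are strongly quasipositive and fibered \cite{Stallings}, so (2) holds. Clearly (2) implies (3).

Assume (3). By (A), (B) and Theorem~\ref{thm:main}, we have $\omega=\eta\geq2$, and so $x(d)=\omega-1$. Combining the consequences of (C) with Lemma~\ref{lem:homfly} below, we find an integer $a$ such that
\[ 2g(K_p)\leq a+p\,\omega(\omega-1) \qquad\text{and}\qquad 2g(K_q)\leq-a-q\,\omega(\omega-1)-2(\omega-1) \]
for all but finitely many of the integers $p$ and $q$ in (3). As genera are nonnegative, these $p$ are bounded below and these $q$ are bounded above. So we can fix such $p>0>q$ with $p$ and $|q|$ large enough for Proposition~\ref{prop:key}. Adding the two inequalities and using Lemma~\ref{lem:norm} and ($\star$) gives
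\[ x(f_p)+x(-f_q)=2g(K_p)+2g(K_q)+2(\omega-1)\leq(p-q)\,\omega(\omega-1)=x(f_p-f_q). \]

Thus the triangle inequality for $f_p$ and $-f_q$ is an equality. By convexity, $x$ is linear on the two-dimensional cone that they span, and it is nonzero there. The interior of this cone therefore lies over a single open face of the unit ball. It contains $d$, which is a positive multiple of $f_p-f_q$. It also contains $f_n=f_p+(n-p)\omega d$ for every $n>p$.

By (3), $K_n$ is fibered for arbitrarily large $n$. Lemma~\ref{lem:fiber} below then shows that $f_n$ is fibered for some $n>p$. By (D), the class $d$ is fibered, and its fiber has Euler characteristic $1-\omega$. This fiber is connected because $d$ is primitive. Its boundary is a longitude of $c$ together with $\omega$ meridians of $K$, so it is planar. Capping off all the fibers with meridian disks of $K$, we fiber the exterior of $c$ by disks transverse to $K$. This is (1).
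\end{proof}

\subsection{HOMFLY polynomials and fibers in coherent families}

Two lemmas remain. The first diagonalizes the full twist, as in Jones' computation for torus knots \cite{Jones}. This device is applied to Jones polynomials of twist families in \cite{CK}, and the effect of a full twist on the bound (C) for closed braids is studied in \cite{Kalman}.

\begin{lemma}
\label{lem:homfly}
If $\omega=\eta\geq2$, then there is an integer $a$ such that, for all but finitely many $n\in\Z$,
\[ \mindeg P(K_n)\leq a+n\omega(\omega-1) \qquad\text{and}\qquad \maxdeg P(K_n)\geq a+n\omega(\omega-1)+2(\omega-1). \]
\end{lemma}

\begin{proof}
Put $\Lambda=\Q(s)[v^{\pm1}]$. Let $H$ be the $\Lambda$--algebra spanned by oriented tangles with $\omega$ inputs at the bottom and $\omega$ outputs at the top. The relations are the skein relation and the rule that a split unknot is a factor $(v^{-1}-v)/(s-s^{-1})$. Taking the polynomial of the closure defines a linear map $P\colon H\to\Lambda$. The algebra $H$ is the Hecke algebra, and we use three standard facts about it. They are collected in \cite[\S1]{Blanchet}, where the framing parameter should be set equal to $v$.
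\begin{itemize}
\item $H$ is spanned by braids.
\item $1=\sum_\nu e_\nu$ for central idempotents $e_\nu$ indexed by the Young diagrams with $\omega$ cells. The full twist satisfies $\Delta^2e_\nu=v^{\omega(\omega-1)}s^{2\cn(\nu)}e_\nu$, where $\cn(\nu)=\sum_{(i,j)\in\nu}(j-i)$.
\item The idempotent $e$ of the one-row diagram satisfies $\sigma_ie=vs\,e$ for each braid generator $\sigma_i$, and
\[ P(e)=\prod_{j=1}^{\omega-1}\frac{v^{-1}s^{j}-vs^{-j}}{s^{j+1}-s^{-j-1}}. \]
\end{itemize}

Since $\omega=\eta$, there is a tangle $\kappa\in H$ such that $K_n$ is the closure of $\kappa\Delta^{2n}$ for all $n$. Hence
\[ P(K_n)=v^{n\omega(\omega-1)}\,\Phi(s^{2n}), \qquad\text{where}\quad \Phi(t)=\sum_\nu P(\kappa e_\nu)\,t^{\cn(\nu)}. \]
The one-row diagram is the only one maximizing $\cn$, so the leading coefficient of $\Phi$ in $t$ is $P(\kappa e)$.

Write $\kappa=\sum r_j\beta_j$, where $r_j\in\Lambda$ and $\beta_j$ is a braid of exponent sum $w_j$. Then $\kappa e=\phi e$ with $\phi=\sum r_j(vs)^{w_j}$. At $v=s^{-1}$, sending every tangle to $1$ respects the relations of $H$. So $\sum r_j$, and with it $\phi$, takes the value $1$ at $v=s^{-1}$. In particular $\phi\neq0$. Therefore $P(\kappa e)=\phi P(e)$ has breadth at least $2(\omega-1)$ in $v$.

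Expand $\Phi=\sum_k\Phi_k(t)v^k$ with $\Phi_k\in\Q(s)[t^{\pm1}]$. We have shown that $\Phi_a$ and $\Phi_{a'}$ are nonzero for some integers $a$ and $a'\geq a+2(\omega-1)$. Each has finitely many roots in the field $\Q(s)$. So both are nonzero at $t=s^{2n}$ for all but finitely many $n$.
\end{proof}

In the second lemma, a cut-and-paste sum takes the place of the Murasugi sum in \cite[Theorem~1.4]{BM}. The rectangles in its proof are product disks in the sense of Gabai \cite{Gabai}.

\begin{lemma}
\label{lem:fiber}
Suppose $\omega=\eta\geq2$. If $n$ is sufficiently large and $K_n$ is fibered, then $f_n$ is a fibered class.
\end{lemma}

\begin{proof}
Let $\hat D$ be a coherent disk spanning $c$. By Proposition~\ref{prop:key}, $K_{n-1}$ has a coherent Seifert surface $\hat F$ of minimal genus. In minimal position, $\bdry F$ and $\bdry D$ meet in $\omega$ points of one sign on $T_c$, and in $\omega$ points of one sign on $T_K$. So $F\cap D$ has exactly $\omega$ arcs $\alpha_1,\dots,\alpha_\omega$, and they join the longitude $\ell=D\cap T_c$ to the $\omega$ other boundary circles of $D$. They cut $D$ into a disk. Hence every circle of $F\cap D$ bounds a disk in $D$, and we remove these circles as in the proof of Proposition~\ref{prop:key}.

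Let $S$ be the oriented cut-and-paste sum of $F$ and $\omega$ nearby parallel copies of $D$. It represents $f_n$, and its boundary is a longitude of $K_n$ together with $\omega$ equally oriented meridians of $c_n$. Every component of $S$ meets $\bdry E$, and no nonempty set of these meridians is null-homologous, so $S$ is connected. It caps off to a Seifert surface $\hat S$ for $K_n$. Since $\chi(S)=\chi(F)-\omega(\omega-1)$, Theorem~\ref{thm:genus} gives
\[ g(\hat S)=g(K_{n-1})+\tfrac12\omega(\omega-1)=g(K_n). \]
A minimal genus Seifert surface of a fibered knot is a fiber. Thus $E$ cut along $S$ is the product $\hat S\times[0,1]$ with neighborhoods of $\omega$ arcs of $c_n$ removed. We must show that these arcs can be made vertical.

As $\omega\geq2$, there is a product region $D\times[0,1]$ between two adjacent copies of $D$. Push each $\alpha_i$ within $D$ to the positive side of $F$, just clear of the cut-and-paste, and call the result $\alpha_i'$. The rectangles $R_i=\alpha_i'\times[0,1]$ are disjoint. Each meets $S$ exactly in its top and bottom edges, from opposite sides of $S$. Its other two edges lie on $T_K$ and on $T_c$.

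The circle $\ell\times\{1/2\}$ crosses $\bdry S$ exactly $\omega$ times, always in the same direction. So it passes once through each of the $\omega$ annuli of $T_c-\bdry S$. Between consecutive crossings it meets exactly one $R_i$. Hence the rectangles make the $\omega$ arcs of $c_n$ simultaneously parallel to disjoint spanning arcs of the annulus $\bdry\hat S\times[0,1]$. We can therefore choose the product structure so that these arcs are vertical. Then $E$ cut along $S$ is $S\times[0,1]$, and $S$ is a fiber.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Az} S. Azarpendar, {\em Twisting, stabilization and bordered Floer homology}, arXiv:2507.15144.

\bibitem{BGL} K. L. Baker, C. McA. Gordon and J. Luecke, {\em Bridge number and integral Dehn surgery}, Algebr. Geom. Topol. \textbf{16} (2016), 1--40.

\bibitem{BM} K. L. Baker and K. Motegi, {\em Seifert vs slice genera of knots in twist families and a characterization of braid axes}, arXiv:1705.10373; published version in Proc. London Math. Soc. \textbf{119} (2019).

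\bibitem{BM_Lspace} K. L. Baker and K. Motegi, {\em Twist families of L-space knots, their genera, and Seifert surgeries}, Comm. Anal. Geom. \textbf{27} (2019); arXiv:1506.04455.

\bibitem{BM_crossing} K. L. Baker and K. Motegi, {\em The stable crossing number of a twist family of knots and the satellite crossing number conjecture}, arXiv:2404.05308.

\bibitem{BT} K. L. Baker and S. A. Taylor, {\em Dehn filling and the Thurston norm}, J. Differential Geom. \textbf{112} (2019); arXiv:1608.02443.

\bibitem{Blanchet} C. Blanchet, {\em Hecke algebras, modular categories and $3$-manifolds quantum invariants}, Topology \textbf{39} (2000), 193--223.

\bibitem{CK} A. Champanerkar and I. Kofman, {\em On the Mahler measure of Jones polynomials under twisting}, Algebr. Geom. Topol. \textbf{5} (2005), 1--22.

\bibitem{CGLS} M. Culler, C. McA. Gordon, J. Luecke and P. B. Shalen, {\em Dehn surgery on knots}, Ann. of Math. \textbf{125} (1987), 237--300.

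\bibitem{FW} J. Franks and R. F. Williams, {\em Braids and the Jones polynomial}, Trans. Amer. Math. Soc. \textbf{303} (1987), 97--108.

\bibitem{Gabai} D. Gabai, {\em Detecting fibred links in $S^3$}, Comment. Math. Helv. \textbf{61} (1986), 519--555.

\bibitem{Gordon} C. McA. Gordon, {\em Combinatorial methods in Dehn surgery}, arXiv:math/9704223.

\bibitem{GW} C. McA. Gordon and Y.-Q. Wu, {\em Toroidal and annular Dehn fillings}, Proc. London Math. Soc. \textbf{78} (1999), 662--700.

\bibitem{Hedden} M. Hedden, {\em Notions of positivity and the Ozsv\'ath--Szab\'o concordance invariant}, J. Knot Theory Ramifications \textbf{19} (2010), 617--629.

\bibitem{Jones} V. F. R. Jones, {\em Hecke algebra representations of braid groups and link polynomials}, Ann. of Math. \textbf{126} (1987), 335--388.

\bibitem{Kalman} T. K\'alm\'an, {\em Meridian twisting of closed braids and the Homfly polynomial}, arXiv:0803.0103.

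\bibitem{Morton} H. R. Morton, {\em Seifert circles and knot polynomials}, Math. Proc. Cambridge Philos. Soc. \textbf{99} (1986), 107--109.

\bibitem{Rudolph} L. Rudolph, {\em Quasipositivity as an obstruction to sliceness}, Bull. Amer. Math. Soc. \textbf{29} (1993), 51--59.

\bibitem{Stallings} J. R. Stallings, {\em Constructions of fibred knots and links}, Proc. Sympos. Pure Math. \textbf{32}, Part 2 (1978), 55--60.

\bibitem{Taylor} S. A. Taylor, {\em Exceptional surgeries on knots with exceptional classes}, arXiv:1305.1597.

\bibitem{Thurston} W. P. Thurston, {\em A norm for the homology of $3$-manifolds}, Mem. Amer. Math. Soc. \textbf{59} (1986), no.~339, 99--130.

\end{thebibliography}

\end{document}
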